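\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\Delta}}

\begin{document}

\title{Ideals of independent sets beyond almost bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Engstr\"om and Nor\'en proved that the toric ideal of the independent sets of a graph has a quadratic square-free Gr\"obner basis if one vertex meets all odd cycles. We prove this for a larger class, containing every graph with the cycle matroid of such a graph, and we determine the series-parallel graphs with a quadratic Gr\"obner basis. For every graph without an odd $K_4$ we construct a square-free initial ideal, and we show that the Markov width is at most $\max(4,2\lambda)$, where $\lambda$ is the largest number of disjoint paths between two disjoint odd cycles. This bound is attained for every $\lambda\ge2$.
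\end{abstract}

\maketitle

\section{Introduction}

To each independent set $S$ of a finite simple graph $G$ associate a variable $r_S$. The kernel $I_G$ of the map $r_S\mapsto t\prod_{v\in S}s_v$ is the toric ideal of the stable set polytope of $G$. Engstr\"om and Nor\'en studied it as the ideal of homomorphisms from $G$ to an edge with one loop. They proved that $I_G$ has a quadratic square-free Gr\"obner basis if $G$ is \emph{almost bipartite}, that is, if $G-v$ is bipartite for some vertex $v$ \cite[Theorem 8.1]{EN}. In this paper we extend their theorem to graphs with any number of disjoint odd cycles.

Most related results concern perfect graphs. These always have square-free initial ideals \cite{OH}, and several classes of them have quadratic generators \cite{OST,OT}. Matsuda, Ohsugi and Shibata \cite{MOS} treated the graphs of independence number two, and used clique sums to carry the almost bipartite theorem over to ring graphs. Kilakos and Marcotte \cite{KM} proved that the stable set polytopes of series-parallel graphs are normal. Gerards extended this to graphs without an odd $K_4$ in unpublished work, see \cite{Ben}. An \emph{odd $K_4$} is a subdivision of $K_4$ in which all four triangles have become odd cycles. Neither almost bipartite graphs nor series-parallel graphs have one as a subgraph.

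\subsection{An overview of the results}
In Section~\ref{sec:apex} we replace the single vertex meeting all odd cycles by a tree of such vertices. Theorem~\ref{thm:quadratic} gives a quadratic square-free Gr\"obner basis for every graph with an \emph{apex tree}. The theorem of Engstr\"om and Nor\'en is the case of a star. In Section~\ref{sec:signed} we introduce signed graphs, and deduce that it is enough for $G$ to have the cycle matroid of an almost bipartite graph.

In Section~\ref{sec:squarefree} we prove that $I_G$ has a square-free initial ideal whenever $G$ has no odd $K_4$ (Theorem~\ref{thm:squarefree}). This strengthens the normality results above to the existence of a regular unimodular triangulation.

Let $\lambda(G)$ be the largest number of disjoint paths joining two disjoint odd cycles of $G$, and zero if there are no two such cycles. In Section~\ref{sec:markov} we prove that without an odd $K_4$ the ideal $I_G$ is generated in degree at most $\max(4,2\lambda(G))$ (Theorem~\ref{thm:markov}).

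Section~\ref{sec:sharp} is about sharpness. Among series-parallel graphs, Theorem~\ref{thm:quadratic} and clique sums account for all quadratically generated ideals. The degree $2\lambda$ is needed for every $\lambda\ge2$. The class in Theorem~\ref{thm:squarefree} is the largest possible among those closed under three elementary operations. We do not bound the degree of the Gr\"obner basis in Theorem~\ref{thm:squarefree} in terms of $\lambda$, and we do not know if that can be done.

\section{Fibers and standard monomials}\label{sec:fibers}

We work over any field, and refer to \cite{Stu} for toric ideals. For a monomial $m=r_{S_1}\cdots r_{S_k}$ we call the sets $S_i$ its \emph{factors}. Let $x_v$ be the number of factors containing $v$, and $z_{uv}$ the number containing both $u$ and $v$. A \emph{fiber} of $I_G$ consists of the monomials with given $k$ and $x$. The \emph{Markov width} $\mu(I_G)$ is the least $d$ such that $I_G$ is generated in degree at most $d$. Equivalently, each fiber is connected by steps that replace at most $d$ factors.

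Given a term order, the smallest monomial of each fiber is \emph{standard}. The standard monomials are those outside the initial ideal. Hence the initial ideal is square-free if and only if all powers of standard monomials are standard. In that case the semigroup is normal and the toric ring is Cohen--Macaulay \cite[Chapter 13]{Stu}. All monomials in a fiber have the same degree, so we may specify an order by a list of weights on the variables, each to be maximized or minimized in turn. Ties are broken by any term order.

Let $F$ be a set of pairs of non-adjacent vertices. We write $I_{G,F}$ for the toric ideal whose fibers also fix $z_f$ for all $f\in F$. If $G$ has three vertices and no edges, and $F$ contains all three pairs, then $I_{G,F}$ is generated by
\begin{equation}\label{eq:quartic}
r_\emptyset r_{12}r_{13}r_{23}-r_1r_2r_3r_{123}.
\end{equation}

\begin{lemma}\label{lem:tfp}
Let $G=G_1\cup G_2$ and $F=F_1\cup F_2$, where $G_1$ and $G_2$ share at most two vertices. If they share two, assume that these form an edge of both graphs or a member of both $F_1$ and $F_2$. If both ideals $I_{G_i,F_i}$ have square-free initial ideals, then so has $I_{G,F}$. The same holds for quadratic square-free initial ideals.
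\end{lemma}
\begin{proof}
The ideal $I_{G,F}$ is a toric fiber product of codimension zero. By Sullivant's theorem \cite{Sul} it has a Gr\"obner basis consisting of square-free quadrics and of lifts of Gr\"obner bases of the factors, and the initial term of a lift is a lift of the initial term.
\end{proof}

\section{Independent sets from graphs with an apex tree}\label{sec:apex}

\begin{definition}
An \emph{apex tree} of $G$ is a tree $T$ on $V(G)$, not necessarily a subgraph of $G$, such that
\begin{itemize}
\item[(1)] the ends of every edge of $G$ have distance at most two in $T$, and
\item[(2)] for every vertex $a$, the set $N_T(a)$ of its neighbors in $T$ induces a bipartite subgraph of $G$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:quadratic}
If $G$ has an apex tree, then $I_G$ has a Gr\"obner basis of square-free quadratic binomials.
\end{theorem}

We need some notation and three lemmas. Choose signs $\epsilon(f)=\pm$ on the edges of $T$ such that $\epsilon(ab)\ne\epsilon(ac)$ whenever $b,c\in N_T(a)$ are adjacent in $G$. By (2) this can be done by working outwards from a root. For $S\subseteq V(G)$, let $D(S)$ consist of the positive edges of $T$ that meet $S$ in an even number of vertices and the negative ones that meet it in an odd number.

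Let $bc\in E(G)$, with $ab$ a positive and $ac$ a negative edge of $T$. To it we associate two \emph{rules}: the rule $ab\Rightarrow ac$ is \emph{active} for $S$ if $a\in S$, and the rule $ac\Rightarrow ab$ is active if $a\notin S$. The set $S$ \emph{obeys} $f\Rightarrow g$ if $f\in D(S)$ implies $g\in D(S)$. Then $\{b,c\}\not\subseteq S$ if and only if $S$ obeys the active rule.

For $f=ab\in E(T)$ let $t_f(m)$ be the number of factors $S$ of $m$ with $f\in D(S)$. These factors have one of two complementary restrictions to $\{a,b\}$, and the difference between the two multiplicities is determined by $k,x_a,x_b$. Hence
\begin{equation}\label{eq:half}
\#\{\text{factors $S$}: a\in S,\ f\in D(S)\}=\tfrac12t_f(m)+\text{constant}
\end{equation}
on each fiber, and likewise with $a\notin S$.

Put $\eta=|V(G)|^{-2}$, and measure distances between edges in the line graph of $T$. We use the order that first maximizes $\omega_1$ and then $\omega_2$, where
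\[
\omega_1(r_S)=|D(S)|,\qquad \omega_2(r_S)=\sum_{\{f,g\}\subseteq D(S),\ f\ne g}\eta^{\operatorname{dist}(f,g)}.
\]
A monomial is \emph{reduced} if all its quadratic divisors are standard. To \emph{exchange} two sets on $U$ is to swap their intersections with $U$. An edge of $T$ \emph{leaves} a vertex set if it has exactly one end in it.

\begin{lemma}\label{lem:nested}
Let $S,S'$ be factors of a reduced monomial, and let $A$ be a component of $T-(S\sd S')$. Then the edges leaving $A$ are all in $D(S)\setminus D(S')$ or all in $D(S')\setminus D(S)$.
\end{lemma}
\begin{proof}
Let $\delta$ be the difference of the indicator vectors of $D(S)$ and $D(S')$. It is $\pm1$ on the edges leaving $A$. Suppose that both signs occur. Let $U$ be the union of the components of $T-A$ attached to $A$ by an edge with $\delta=-1$, and exchange $S$ and $S'$ on $U$.

The sets $S$ and $S'$ agree on $A$. So the new sets are independent unless an edge $bc$ of $G$ joins $U$ to a component of $T-A$ outside $U$. In that case $b,c\in N_T(a)$ for some $a\in A$, and $\delta_{ab}=-\delta_{ac}\neq0$. The same rule is active for $S$ and $S'$, and one of them disobeys it. Thus there is no such edge.

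The exchange negates $\delta$ on the set $E_U$ of edges meeting $U$. It preserves $\omega_1$ and changes $\omega_2$ by
\[
-\sum_{f\in E_U,\ g\notin E_U}\delta_f\delta_g\,\eta^{\operatorname{dist}(f,g)}.
\]
In the nonzero terms of smallest exponent, both $f$ and $g$ leave $A$, and so $\delta_f\delta_g=-1$. By the choice of $\eta$ the change is positive. Hence $r_Sr_{S'}$ is not standard, a contradiction.
\end{proof}

\begin{lemma}\label{lem:determined}
Two reduced monomials $m,m'$ in the same fiber are equal if $t_f(m)=t_f(m')$ for all $f$.
\end{lemma}
\begin{proof}
We show that their factors have the same multiset of restrictions to each subtree $A$ of $T$. This holds for a single vertex. Suppose that it holds for $A$, but fails when an edge $f=ac$ leaving $A$ is added, where $a\in A$. Write $(R,+)$ or $(R,-)$ for a factor $S$ with restriction $R$ to $A$, according to whether $f\in D(S)$ or not. By \eqref{eq:half} there are $R\ne R'$, agreeing at $a$, such that $(R,+)$ is more frequent in $m$ than in $m'$, and $(R',+)$ is less frequent. So $m$ has factors $(R,+),(R',-)$, and $m'$ has factors $(R,-),(R',+)$.

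Let $g$ be the last edge on a shortest path from $a$ to $R\sd R'$. For both pairs of factors, $f$ and $g$ leave the component in Lemma~\ref{lem:nested} that contains $a$. That lemma says that $g\in D(S)$ for the factor $(R,+)$ of $m$, and $g\notin D(S)$ for the factor $(R,-)$ of $m'$. This is impossible, since $g$ lies in $A$.
\end{proof}

\begin{lemma}\label{lem:maximal}
If $m$ is reduced and $m'$ is in its fiber, then $t_f(m')\le t_f(m)$ for all $f$.
\end{lemma}
\begin{proof}
The \emph{slack} of a rule $f\Rightarrow g$ is the number of factors $S$ for which it is active, $f\notin D(S)$ and $g\in D(S)$. By \eqref{eq:half} it equals $(t_g-t_f)/2$ plus a constant on the fiber. Make the rules with slack zero in $m$ the arcs of a digraph on $E(T)$. No arc goes out of $\{f:t_f(m')>t_f(m)\}$. Suppose that this set is nonempty, and choose in it a strong component $X$ with no outgoing arc. The edges in $X$ form a subtree of $T$, with vertex set $A$ say. None of them is an edge of $G$, because $t_f$ is constant on the fiber for such an edge.

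We claim that each factor $S$ of $m$ has $X\subseteq D(S)$ or $X\cap D(S)=\emptyset$. Since $T$ is a tree, the edges on a directed cycle of our digraph share a vertex $a$. They alternate in sign, so the cycle is $f_1,g_1,f_2,g_2,\dots$ with the $f_i$ positive. Let $\chi$ be the indicator of $D(S)$. If $a\in S$, then $\chi(f_i)=\chi(g_i)$ because the slack is zero, and $\chi(f_{i+1})\le\chi(g_i)$ because $S$ obeys $f_{i+1}\Rightarrow g_i$. If $a\notin S$, then similarly $\chi(f_{i+1})=\chi(g_i)\le\chi(f_i)$. In both cases $\chi$ is constant on the cycle, which proves the claim.

A factor with $X\cap D(S)=\emptyset$ has one of two complementary restrictions $R,R'$ to $A$. Both occur in $m$, by \eqref{eq:half} and since $t_f(m')>t_f(m)$ on $X$. By Lemma~\ref{lem:nested}, the sets $D(S)$ of the factors with restriction $R$ form a chain when restricted to the edges leaving $A$. Let $S$ be a factor at the top of this chain, and choose $S'$ in the same way for $R'$.

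Deleting the edges in $X$ cuts $T$ into subtrees, one for each vertex of $A$. Exchange $S$ and $S'$ on the subtrees belonging to one class of the bipartition of the tree $(A,X)$. Both new sets $S_1$ have $X\subseteq D(S_1)$, and $\omega_1$ increases by $2|X|$. So we have a contradiction if the new sets are independent.

If $S_1$ is not independent, then it disobeys an active rule $f\Rightarrow g$ with $f\in X$ and $g\notin X$. Let $a\in A$ be the common vertex of $f$ and $g$. By symmetry we may assume that $S_1$ agrees with $S$ on both ends of $g$. The rule has positive slack in $m$, so it is active for some factor $S_2$ with $f\notin D(S_2)$ and $g\in D(S_2)$. This factor agrees with $S$ at $a$, and hence has restriction $R$. The choice of $S$ gives $g\in D(S)$, so $g\in D(S_1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
By Lemmas~\ref{lem:determined} and~\ref{lem:maximal}, each fiber has only one reduced monomial, its standard monomial. So the initial ideal is generated by quadrics. A square $r_S^2$ is alone in its fiber, and hence all quadratic binomials in $I_G$ are square-free.
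\end{proof}

\begin{example}
Take $n\ge2$ disjoint odd cycles, with non-adjacent vertices $u_i,v_i$ on the $i$th one. Add a vertex $s$ adjacent to all $u_i$ and a vertex $t$ adjacent to all $v_i$. This graph is not perfect, has no clique cutset, and is not bipartite after the deletion of any $n-1$ vertices. It has an apex tree: join $s$ to $t$ and to all $v_i$, and join $v_i$ to the other vertices of its cycle.
\end{example}

\section{Signed graphs}\label{sec:signed}

A \emph{signed graph} $\Sigma$ is a loopless multigraph whose edges are labeled even or odd. The parity of a path or cycle is the sum of its labels, and $\Sigma$ is \emph{bipartite} if it has no odd cycle. In an ordinary graph all edges are odd. A \emph{digon} is an even and an odd edge in parallel. The definitions of almost bipartite graphs, apex trees, odd $K_4$ and $\lambda$ carry over.

\emph{Switching} at a vertex changes the labels of all its edges, and preserves the parity of cycles. A \emph{minor} is obtained by deleting, switching and contracting even edges, with loops discarded. Taking minors does not create an odd $K_4$ or increase $\lambda$, because the subgraphs involved have maximum degree three and can be pulled back along a contraction.

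A \emph{necklace} consists of three odd cycles $C_1,C_2,C_3$, its \emph{beads}, with distinct \emph{marked} vertices $s_i,t_i\in C_i$, and three disjoint paths $P_i$ from $t_i$ to $s_{i+1}$, indices modulo three. The paths may have length zero, and there are no other intersections. This is the odd-$K_3^2$ of Gerards \cite{Ger94}.

\subsection{Separations}
A \emph{$2$-separation} of a $2$-connected signed graph $\Sigma$ is a decomposition into edge-disjoint subgraphs $\Sigma_1,\Sigma_2$, each with at least three vertices, that share exactly two vertices $p,q$. The \emph{part} $\Sigma_1'$ is $\Sigma_1$ with one new edge $pq$ for each parity that occurs among the $p$--$q$ paths in $\Sigma_2$. The part $\Sigma_2'$ is defined in the same way. If $\Sigma_2$ is bipartite, we add one edge. Otherwise $\Sigma_2$ contains two disjoint paths from $\{p,q\}$ to an odd cycle, and we add a digon. It follows that the parts are minors of $\Sigma$, and that a necklace in a part gives a necklace in $\Sigma$.

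\begin{lemma}\label{lem:apex}
A signed graph $\Sigma$ has an apex tree in each of these cases:
\begin{itemize}
\item[(a)] there is a bijection from its edges to those of an almost bipartite signed graph under which the cycles and their parities correspond;
\item[(b)] it has no necklace and its underlying graph has no $K_4$ minor.
\end{itemize}
\end{lemma}
\begin{proof}
Both conditions pass to subgraphs and to parts, and we use induction. Apex trees of blocks can be glued at cut vertices, and those of components can be joined by arbitrary edges. So let $\Sigma$ be $2$-connected.

Suppose that it has a $2$-separation, with apex trees $T_1,T_2$ of the parts. The ends of a digon are adjacent in every apex tree. So if neither side is bipartite, then $T_1$ and $T_2$ share the edge $pq$, and their union is an apex tree. If $\Sigma_2$ is bipartite, choose $a$ with $p,q\in N_{T_1}(a)\cup\{a\}$, and extend $T_1$ by joining the remaining vertices to $a$.

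Otherwise $\Sigma$ is $3$-connected or has at most three vertices. In case (a) it is then determined by its cycles \cite{Whi}. In case (b) it has at most three vertices and at most two pairs joined by digons. In both cases it is almost bipartite, and a star is an apex tree.
\end{proof}

\begin{corollary}\label{cor:matroid}
If the cycle matroid of $G$ is isomorphic to that of an almost bipartite graph, then $I_G$ has a quadratic square-free Gr\"obner basis.
\end{corollary}
\begin{proof}
Combine Lemma~\ref{lem:apex}(a) and Theorem~\ref{thm:quadratic}.
\end{proof}

The next lemma belongs to the structure theory of graphs without an odd $K_4$, see \cite{Ger90}. We prove it in the form that we need.

\begin{lemma}\label{lem:split}
Let $\Sigma$ be $2$-connected, with at least four vertices and no odd $K_4$. If $\Sigma$ contains a necklace, then it has a $2$-separation in which neither side is bipartite.
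\end{lemma}
\begin{proof}
First suppose that a bead $C_1$ of some necklace has at least three vertices, and put $N=C_2\cup P_2\cup C_3$. If two vertices separate $C_1$ from $N$, we are done. Otherwise augment $P_1,P_3$ as in Menger's theorem to three disjoint paths from $C_1$ to $N$, ending in $s_2$, $t_3$ and a vertex $w\notin C_1$. We find an odd $K_4$. Note that if three triangles of a subdivided $K_4$ are odd, then so is the fourth.

If $w\in P_2$, join $w$ to $C_1$ directly, through an arc of $C_2$, and through an arc of $C_3$. A suitable choice of the two arcs gives an odd $K_4$. Otherwise we may assume that $w\in C_2\setminus\{s_2,t_2\}$. Now $s_2,w,t_2$ are joined to $C_1$ by disjoint paths, the last one using an arc of $C_3$. With $C_1$ and $C_2$ they form a possibly degenerate prism, and the parities of its three side faces have even sum. Choose the arc so that the face containing $w$ and $t_2$ is odd. Exactly one other side face is then even. Deleting its arc of $C_2$ leaves an odd $K_4$.

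Now suppose that all beads of all necklaces are digons. Consider a path from $P_3$ to $P_1$ with no inner vertex on the necklace. Together with parts of $P_3$ and $P_1$ and one edge of $C_1$, it forms a bead of a new necklace. So the path is a single edge $s_1t_1$. By symmetry, deleting all edges $s_it_i$ leaves three components $V_i\supseteq P_i$. One of them, say $V_1$, has at least two vertices, and then $t_1\neq s_2$ by $2$-connectivity. The vertices $s_1,s_2$ give a $2$-separation with $C_1$ on one side and $C_2$ on the other.
\end{proof}

\subsection{Colorings and potentials}
A \emph{system} on $\Sigma$ consists of integers $k\geq1$, $x_v$ for the vertices, and $y_e$ for the edges. A \emph{coloring} of it assigns to each vertex $v$ a set $J_v\subseteq\Z_k$ of $x_v$ colors, such that $d_e\le y_e$ for all edges $e=uv$, where
\[
d_e=\begin{cases}|J_u\sd J_v|&\text{if $e$ is even,}\\ k-|J_u\sd J_v|&\text{if $e$ is odd.}\end{cases}
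\]
Thus an even edge bounds $z_{uv}=|J_u\cap J_v|$ from below, and an odd edge bounds it from above. Switching at $v$ corresponds to complementing $J_v$. The \emph{class} of a color $j$ is $\{v:j\in J_v\}$. Until Section~\ref{sec:sharp} all systems have a coloring, and we lower each $y_e$ until it is attained by some coloring.

Let $\Sigma(G,F)$ be $G$ with a digon added on each pair in $F$. A monomial $m$, with its factors as color classes, defines a system on $\Sigma(G,F)$ by $y_e=d_e$. Up to permutations of the colors, the colorings of this system are the monomials in the fiber of $m$ for $I_{G,F}$.

For the rest of this section, assume that $\Sigma$ has no odd $K_4$ and no necklace. Gerards \cite{Ger94} proved that a graph without these subgraphs has an orientation in which the numbers of forward and backward edges on every cycle differ by at most one. Apply this after replacing each edge of $\Sigma$ by a path of its parity. We get an integer $h(e)$ for each directed edge, with the parity of $e$ and changing sign with the direction, such that
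\begin{equation}\label{eq:h}
|h(C)|\le1\quad\text{for every cycle $C$,}
\end{equation}
where $h$ is summed along $C$. We use $h$ to color by arcs of $\Z_k$. For circular colorings and their description by potentials see \cite{DZ,Seb}. The sorting below is a variant of that for alcoved polytopes \cite{LP,Stu}.

A \emph{lift} of a vertex set $S$ is an integer vector $\theta$ that is odd exactly on $S$ and has $|\theta_v-\theta_u-h(e)|\le1$ for each edge $e$ from $u$ to $v$. By parity, the left side equals the contribution $\delta_e\in\{0,1\}$ of a color class $S$ to $d_e$. Every set has a lift. Indeed, write $\theta=2a+\chi$, with $\chi$ the indicator of $S$. The conditions become
\[
a_v-a_u\le\tfrac12(h(e)+\delta_e-\chi_v+\chi_u)\in\Z.
\]
By \eqref{eq:h} the right sides sum to at least $-\frac12$ around each cycle, hence to at least zero. So there is an integer solution.

A \emph{potential} of a system is an integer vector $\Theta\equiv x\pmod2$ with
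\[
|\Theta_v-\Theta_u-kh(e)|\le y_e\quad\text{for each edge $e$ from $u$ to $v$.}
\]
If we lift all classes of a coloring, the sum of the lifts is a potential. To \emph{shift} a lift or a potential is to add an even constant. Given $\Theta$, put $A_v=(\Theta_v-x_v)/2$ and $B_v=(\Theta_v+x_v)/2$. Let $J(\Theta)$ assign to $v$ the arc $\{A_v+1,\dots,B_v\}$ of $\Z_k$. A family of lifts is \emph{sorted} if all their shifts form a chain in the coordinatewise order.

\begin{lemma}\label{lem:sort}
\begin{itemize}
\item[(a)] For each potential $\Theta$ there is, up to order and shifts, exactly one sorted family of $k$ lifts with sum $\Theta$ in which each vertex $v$ is odd $x_v$ times. It lifts the classes of $J(\Theta)$, and $J(\Theta)$ is a coloring.
\item[(b)] If a lifted coloring is not sorted, then two of its lifts can be changed to give a lifted coloring with the same potential up to a shift, and with a smaller sum of the weights $\omega(\theta)=\sum_{u,v}(\theta_u-\theta_v)^2$.
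\end{itemize}
\end{lemma}
\begin{proof}
(a) List the shifts of a sorted family as a nondecreasing sequence $(\theta^j)_{j\in\Z}$, with $\theta^{j+k}=\theta^j+2$ and $\theta^0+\dots+\theta^{k-1}=\Theta$. The sequences $\lfloor\theta_v^j/2\rfloor$ and $\lceil\theta_v^j/2\rceil$ are nondecreasing, grow by one in each period, and have sums $A_v$ and $B_v$ over $0\le j<k$. Hence
\[
\theta^j_v=\lfloor(A_v+j)/k\rfloor+\lfloor(B_v+j)/k\rfloor.
\]
Conversely this formula gives a sorted family of vectors with sum $\Theta$, and $\theta^j$ is odd exactly on the class of $-j$ in $J(\Theta)$.

It remains to check the conditions at an edge $e$ from $u$ to $v$. Replacing $(A_v,B_v)$ by $(B_v,A_v+k)$ complements the arc of $v$ and adds one to all $\theta^j_v$. This corresponds to switching at $v$ and adding one to $h(e)$, so we may assume that $h(e)=0$. Since $y_e$ is attained,
\[
|x_u-x_v|\le y_e\le\min(x_u+x_v,\,2k-x_u-x_v).
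\]
The upper bound gives $A_v\le B_u$ and $B_v\le A_u+k$. So $\theta^j_v\le\theta^j_u+1$, and by symmetry the $\theta^j$ are lifts. The lower bound gives
\[
d_e\le|A_u-A_v|+|B_u-B_v|=\max(|\Theta_u-\Theta_v|,|x_u-x_v|)\le y_e.
\]

(b) Shift two of the lifts so that they are incomparable, and replace them by their minimum and maximum. This preserves $x$ and the sum. For all $u,v$ the two new values of $\theta_v-\theta_u$ have the same sum as the old ones and lie between them, strictly so for some $u,v$. By convexity the new vectors are lifts, no $d_e$ increases, and the weight decreases.
\end{proof}

\section{Square-free initial ideals}\label{sec:squarefree}

\begin{theorem}\label{thm:squarefree}
If $G$ has no odd $K_4$, then $I_G$ has a square-free initial ideal. More generally, $I_{G,F}$ has one if $\Sigma(G,F)$ has no odd $K_4$.
\end{theorem}

\begin{lemma}\label{lem:circular}
The theorem holds if $\Sigma(G,F)$ is connected and has no necklace.
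\end{lemma}
\begin{proof}
Fix a vertex $o$. Take one variable for each lift of an independent set, up to shifts. There are finitely many, and we define their fibers through the underlying independent sets. Use the order that first maximizes $\sum_v(\theta_v-\theta_o)$ and then minimizes $\omega(\theta)$.

The system of a fiber has a coordinatewise largest potential with $\Theta_o=x_o$, namely
\[
\Theta^*_v=x_o+\min_P\sum_{e\in P}(y_e+kh(e)),
\]
where $P$ runs over the paths from $o$ to $v$. Its parity is right because $y_e+kh(e)\equiv x_u+x_v\pmod 2$ for $e=uv$. By Lemma~\ref{lem:sort}, a monomial is standard if and only if it is sorted and its potential is a shift of $\Theta^*$. Passing to the $N$th power multiplies $k,x,y$, and hence $\Theta^*$, by $N$. So powers of standard monomials are standard.

Standard monomials involve only the smallest variable among the lifts of each independent set. Restricting the order to these variables gives the required order for $I_{G,F}$.
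\end{proof}

\begin{lemma}\label{lem:forget}
Let $F'=F\cup\{f\}$. If $\Sigma(G,F')$ has no odd $K_4$ and $I_{G,F'}$ has a square-free initial ideal, then so has $I_{G,F}$.
\end{lemma}
\begin{proof}
Let $P$ be the convex hull of the vectors $(x,(z_g)_{g\in F'})$ of the independent sets. Form a graph $H$ from $G$ by adding new paths $u,a,v$ and $u,c,b,v$ for each pair $uv\in F'$. The equations
\[
x_a=1-x_u-x_v+z_{uv},\qquad x_b=x_u-z_{uv},\qquad x_c=1-x_u
\]
identify $P$ with a face of the stable set polytope of $H$. It is the face on which $x_u+x_c=1$ and each new $5$-cycle has weight two. The graph $H$ has no odd $K_4$. By Gerards and Schrijver \cite{GS}, its stable set polytope is therefore defined by $0\le x\le1$ and the edge and odd cycle inequalities. So $P$ is defined by integer inequalities in which $z_f$ has coefficient $0$ or $\pm1$.

Fix integer values of $k$, $x$ and $(z_g)_{g\in F}$. The smallest real value of $z_f$ in $kP$ is then an integer. The semigroup of $I_{G,F'}$ is normal, and the independent sets of size at most two show that it generates the full lattice. So this smallest value is attained by a monomial. Consequently, if $m$ minimizes $z_f$ in its fiber for $I_{G,F}$, then so does every power of $m$. Now use the order that first minimizes $z_f$ and then follows the given order for $I_{G,F'}$.
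\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:squarefree}]
We use induction on the number of vertices of $\Sigma=\Sigma(G,F)$. By Lemmas~\ref{lem:tfp} and~\ref{lem:circular} we may assume that $\Sigma$ is $2$-connected and has a necklace. If it has three vertices, the ideal is generated by \eqref{eq:quartic}. Otherwise take the $2$-separation of Lemma~\ref{lem:split}, with common vertices $p,q$. If $pq$ is in $E(G)$ or $F$, put it on both sides and use Lemma~\ref{lem:tfp}.

If not, let $F'=F\cup\{pq\}$. Each part is a side with a digon added on $pq$, and it has no odd $K_4$. By induction and Lemma~\ref{lem:tfp}, $I_{G,F'}$ has a square-free initial ideal. An odd $K_4$ in $\Sigma(G,F')$ would lie in one side, except for at most one $p$--$q$ path, and would give an odd $K_4$ in a part. So Lemma~\ref{lem:forget} applies.
\end{proof}

\begin{corollary}
If $G$ has no odd $K_4$, then its stable set polytope has a regular unimodular triangulation.
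\end{corollary}
\begin{proof}
Use the theorem and \cite[Corollary 8.9]{Stu}.
\end{proof}

\section{The Markov width}\label{sec:markov}

\begin{theorem}\label{thm:markov}
If $G$ has no odd $K_4$, then $\mu(I_G)\le\max(4,2\lambda(G))$.
\end{theorem}

A \emph{$d$-move} between two colorings changes at most $d$ color classes, and changes $z_{uv}$ by at most one for each edge $uv$. For $d=2$ the second condition is automatic. Any permutation of the colors is a sequence of $2$-moves. The theorem is a special case of the following statement.

\begin{proposition}\label{prop:moves}
Let $\Sigma$ have no odd $K_4$, and let $d\ge\max(4,2\lambda(\Sigma))$. Any two colorings of a system on $\Sigma$ are connected by $d$-moves. If one digon $uv$ is specified, the sequence can be chosen so that only $2$-moves change $z_{uv}$.
\end{proposition}

When every edge is in a digon, this contains the bound four of Kr\'al', Norine and Pangr\'ac \cite{KNP} for binary graph models without a $K_4$ minor. We treat the small and the $3$-connected signed graphs first.

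\begin{lemma}\label{lem:three}
The proposition holds if $\Sigma$ has at most three vertices.
\end{lemma}
\begin{proof}
We may assume that there are three. Encode color classes as vectors in $\{\pm1\}^3$. These are $\pm w_0,\dots,\pm w_3$, where the only linear relation among the $w_i$ is $\sum w_i=0$. Let $\delta_i^\pm$ be the multiplicity of $\pm w_i$ in the second coloring minus that in the first. As $k$ and $x$ are fixed, $\sigma=\delta_i^+-\delta_i^-$ is independent of $i$, and the numbers $c_i=\delta_i^++\delta_i^-$ sum to zero. By symmetry assume that $c_0\le c_1\le c_2\le c_3$ and $\sigma\le0$. The differences in $z$ on the three pairs of vertices are, up to sign, $(c_0+c_j)/2$ for $j=1,2,3$.

If all $c_i$ vanish, the colorings are connected by the $4$-moves \eqref{eq:quartic}, which preserve $z$. Otherwise $c_0<0$, $c_0+c_1<0$ and $\delta_0^+<0$. If $\delta_1^+<0$, replace $w_0,w_1$ by $-w_2,-w_3$ in the first coloring. This raises $c_0+c_1$ by two and fixes the other two sums. If $\delta_1^+\ge0$, then $c_1\ge-\sigma\ge0$. Hence $c_0\le3\sigma$, so $\delta_0^-<0$, and also $c_0+c_2=-c_1-c_3<0$. Replace $w_0,-w_0$ by $w_3,-w_3$. This raises $c_0+c_1$ and $c_0+c_2$ by two and fixes $c_0+c_3$. In both cases each value of $z$ stays fixed or moves toward its value in the second coloring. So we have made a $2$-move to a coloring, and we can repeat.
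\end{proof}

In the next two lemmas $\Sigma$ has no odd $K_4$ and no necklace. To \emph{raise} a vertex set is to add two to a potential on it.

\begin{lemma}\label{lem:rotate}
Suppose that raising $W$ takes a potential $\Theta$ to a potential $\Theta'$, and that the vertex set $Z$ meets every edge between $W$ and its complement. Then $J(\Theta)$ and $J(\Theta')$ are connected by $2$-moves and one $2|Z|$-move. The latter changes $z_{uv}$ for an edge $uv$ only if it has exactly one end in $W$.
\end{lemma}
\begin{proof}
Write $J,J'$ for the two colorings. Then $J'$ arises from $J$ by applying the rotation $\rho(j)=j+1$ on $W$. This changes each $z_{uv}$ by at most one, and only if exactly one of $u,v$ is in $W$.

The ends of the arcs $\rho^{-1}J'_w$, $w\in Z$, cut $\Z_k$ at no more than $2|Z|$ places. Let $\pi$ send the first color of each resulting interval to the first color of the next, and fix all other colors. Then $\pi$ and $\rho$ map each interval to the same set, so $\tau=\pi\rho^{-1}$ preserves $J'_w$ for all $w\in Z$. Let $J''$ arise from $J$ by applying $\pi$ on $W$. Equivalently, it arises from $J'$ by applying $\tau$ on $W\setminus Z$. All neighbors of $W\setminus Z$ are in $W\cup Z$. Hence $J''$ is a coloring with the same $d_e$ as $J'$, and the step from $J$ to $J''$ is a $2|Z|$-move. Finally, $\tau$ is a product of transpositions preserving all $J'_w$ with $w\in Z$. Applied on $W\setminus Z$, each of them is a $2$-move.
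\end{proof}

The \emph{spread} of two vertices in a connected subgraph is the difference between the largest and smallest values of $h$ on paths in it from the first vertex to the second. Any two vertices of a non-bipartite block are joined in it by paths of both parities. So the spread is at least the number of non-bipartite blocks in which such a path has an edge. From \eqref{eq:h} we get:
\begin{itemize}
\item[($*$)] If two disjoint connected subgraphs are joined by two disjoint paths with no inner vertices in them, then the spreads of the two pairs of ends sum to at most two. If one of the paths is an edge of a digon, they sum to at most one.
\end{itemize}

\begin{lemma}\label{lem:linkage}
Let $X,Q$ be disjoint connected subgraphs, all of whose blocks are non-bipartite. If they are joined by $n\ge3$ disjoint paths, then $n\le\lambda(\Sigma)$.
\end{lemma}
\begin{proof}
We may assume that the paths have no inner vertices in $X\cup Q$. By symmetry it is enough to show that their ends $a_1,\dots,a_n$ in $X$ lie on an odd cycle of $X$. By ($*$), any two of them have spread one in $X$. So any two lie in a common block, and hence all lie in one block.

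In that block choose an odd cycle $C$ through as many $a_i$ as possible, and suppose that $a_j\notin C$. There is a path $P$ through $a_j$ that meets $C$ only in its distinct ends $s,t$. Write $C=A\cup A'$ as a union of two $s$--$t$ paths, with $P\cup A'$ odd. By the choice of $C$, some $a_i$ is an inner vertex of $A$. Direct the three paths from $s$ to $t$. Then $h(P)=h(A)=h(A')\pm1$ by \eqref{eq:h}. Consider the path from $a_j$ along $P$ to $s$, along $A'$ to $t$, and along $A$ to $a_i$, and the corresponding path with $s$ and $t$ interchanged. Their values of $h$ differ by $2h(A')-h(P)-h(A)=\pm2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:threeconn}
The proposition holds if $\Sigma$ is $3$-connected and all $y_e$ are positive.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:split} there is no necklace. By Lemma~\ref{lem:sort} every coloring is connected by $2$-moves to some $J(\Theta)$, so we only need to connect these.

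\emph{Cells.} For a potential $\Theta$, draw an arrow from $b$ to $a$ for each edge $e$ from $a$ to $b$ with $\Theta_b-\Theta_a=kh(e)+y_e$. Raising a set gives a potential if and only if no arrow goes out of it. A cycle $C$ of arrows has $0<\sum_{e\in C}y_e=k|h(C)|$. So it is an odd cycle of $\Sigma$, and it is a cycle of arrows for every potential. The strong components are therefore independent of $\Theta$. We call them \emph{cells}, and \emph{large} if they have more than one vertex. In the subgraph induced by a large cell every block contains a cycle of arrows, and so is non-bipartite.

If $\Theta\le\Theta'$, then no arrow of $\Theta$ goes out of the set where they differ. So $\Theta'$ is reached from $\Theta$ by raising one cell at a time. Raising a single vertex is a $2$-move. In particular, comparable potentials that agree on all large cells are connected by $2$-moves.

The ends $u,v$ of the specified digon are not in different large cells. Otherwise a shortest path between these cells in $\Sigma-\{u,v\}$ would contradict ($*$). So we may assume that $u$ is a cell by itself or is in the cell of $v$. Shift the two given potentials to agree at $v$, and go up from both to their maximum. Then no large cell that we raise contains $u$ or $v$. It remains to realize the raising of such a cell $X$ by moves.

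Up to a shift, raising $X$ is the same as lowering the components of $\Sigma-X$, and this can be done one component at a time. Moves are reversible. So it is enough to connect a potential $\Theta$ to a potential obtained from it by raising one component $Y$ of $\Sigma-X$. If $Y$ is bipartite, then it contains no large cell, and $2$-moves suffice.

\emph{The component $Y$ has at most one non-bipartite block.} Suppose that $Q,Q'$ are two. Let $b$ be the vertex of $Q$ nearest to $Q'$, and let $U$ be the component of $Y-b$ containing $Q-b$. Define $U'$ in the same way for $Q'$. By $3$-connectivity, both $U$ and $U'$ have at least two neighbors in $X$. So there are disjoint edges from $U$ and from $U'$ to $X$. Their ends have spread at least two in $Y$ and at least one in $X$, contradicting ($*$).

\emph{Moving the cut to a small separator.} Let $Q$ be the non-bipartite block of $Y$. For $b\in Q$ let $Y_b$ be the union of the components of $Y-V(Q)$ attached at $b$. No vertex of $Y_b$ is in a large cell. Form a bipartite graph between $X$ and $V(Q)$ by joining $a$ to $b$ if $a$ has a neighbor in $Y_b\cup\{b\}$. A matching in it gives disjoint paths from $X$ to $Q$. By K\H{o}nig's theorem and Lemma~\ref{lem:linkage}, it has a vertex cover $Z$ with $2|Z|\le d$. Put
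\[
B=\bigcup_{b\in Z\cap V(Q)}Y_b,\qquad W=Y\setminus B.
\]
Then $Z$ meets every edge between $W$ and its complement.

Let $B_0$ consist of the vertices of $B$ that can be reached from $W$ by arrows of $\Theta$. No arrow goes out of $Y$, so none goes out of $W\cup B_0$. A vertex of $B_0\cap Y_b$ is reached through $b$, and an arrow from it to $W$ would end in $b$ and close a cycle. So no arrow goes out of $B_0$ either. We can therefore raise first $B_0$, then $W$, and then $B\setminus B_0$. The first and last steps need only $2$-moves, and Lemma~\ref{lem:rotate} handles the second. The specified digon lies in $Q\subseteq W$ or outside $Y$, so only $2$-moves change $z_{uv}$.
\end{proof}

In the remaining gluing argument one side of a separation is replaced by an interval, as in \cite{KM}. Moves are lifted in the manner of the slow-varying Markov bases of Engstr\"om, Kahle and Sullivant \cite{EKS}.

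\begin{proof}[Proof of Proposition~\ref{prop:moves} and Theorem~\ref{thm:markov}]
We use induction on the number of vertices. If some $y_e=0$, switch to make $e$ even and contract it. This does not change the colorings, and the specified digon survives unless $z_{uv}$ is constant. By Lemmas~\ref{lem:three} and~\ref{lem:threeconn} we may thus assume that $\Sigma$ has a $2$-separation or is not $2$-connected. We treat the first case. The second is the same, with at most one common vertex and no new edges.

Number the sides so that $\Sigma_2$ is bipartite if one of them is, and so that $u,v\in\Sigma_1$ otherwise. Then $uv$ is a digon of $\Sigma_1'$. Let $\Sigma_2^+$ be $\Sigma_2$ with a digon added on the common vertices $p,q$. It is almost bipartite or equal to $\Sigma'_2$, so the induction hypothesis applies to it. We use this twice.

First let the new digon fix $z_{pq}$. A move on $\Sigma_2^+$ then permutes the restrictions to $\{p,q\}$ of the classes that it changes. So it extends to a move on $\Sigma$ that only permutes colors on $\Sigma_1$. A permutation of the colors on $\Sigma_1$ that preserves $J_p$ and $J_q$ is a sequence of $2$-moves on $\Sigma$. Hence two colorings of $\Sigma$ that agree on $\Sigma_1$ are connected by $d$-moves that preserve $z_{uv}$.

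Next let the new digon impose no condition, and take it as the specified one. We find that the values of $z_{pq}$ on the colorings of $\Sigma_2$ form an interval $R$ of integers, and that any two consecutive values occur at the ends of some $2$-move. Choose the bounds on the new edges of $\Sigma_1'$ to express $z_{pq}\in R$. This is possible also when $\Sigma_2$ is bipartite and there is only one new edge. Indeed, after switching all edges of $\Sigma_2$ to even, $J_w=\{1,\dots,x_w\}$ is a coloring of $\Sigma_2$, so no upper bound is needed. The colorings of $\Sigma_1'$ are now exactly the restrictions of those of $\Sigma$.

By induction for $\Sigma_1'$, it remains to show that each move on $\Sigma_1'$, changing a set $K$ of colors, is the restriction of a move on $\Sigma$ changing only these colors. If $z_{pq}$ is unchanged, take any extension and permute $K$ on $\Sigma_2$. Otherwise, reversing the move if needed, $z_{pq}$ goes from $i$ to $i+1$. Then $K$ initially contains a color in $J_p\setminus J_q$ and one in $J_q\setminus J_p$. Take a $2$-move on $\Sigma_2$ from $i$ to $i+1$. Rename its colors so that it starts with the given $J_p,J_q$ and acts on these two colors. After it, the classes in $K$ have the same multiset of restrictions to $\{p,q\}$ on both sides, and a permutation of $K$ on $\Sigma_2$ makes the sides agree. This is the required move.
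\end{proof}

\section{Sharpness and series-parallel graphs}\label{sec:sharp}

Our examples are built from systems, which we now allow to have no coloring.

\begin{lemma}\label{lem:realize}
Consider a system on $\Sigma$ in which each $y_e$, for $e=uv$, is the value of $d_e$ for some sets of sizes $x_u,x_v$. Let $G$ be a graph obtained by replacing each edge by a path of its parity, where length one is only allowed if $y_e=k-x_u-x_v$. Then $x$ extends to $V(G)$, linearly in $(k,x,y)$, so that the monomials in the fiber $(k,x)$ of $I_G$ restrict to exactly the colorings of the system.

In particular, if there are exactly two colorings up to permutations of the colors, and they have no common class, then $\mu(I_G)\ge k$.
\end{lemma}
\begin{proof}
Let $u=w_0,\dots,w_n=v$ replace $e$, with $n\ge2$. Give $w_0,\dots,w_{n-2}$ the values $x_u$ and $k-x_u$ alternately. This forces their color sets to be $J_u$ and its complement, so $d_e=|J_{w_{n-2}}\sd J_v|$. Give $w_{n-1}$ the value $k-(x_{w_{n-2}}+x_v+y_e)/2$. It can be colored if and only if $d_e\le y_e$. For the last claim, note that a step of degree less than $k$ keeps a factor.
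\end{proof}

\begin{theorem}
For a graph $G$ without a $K_4$ minor, the following are equivalent:
\begin{itemize}
\item[(a)] $I_G$ has a quadratic square-free Gr\"obner basis;
\item[(b)] $\mu(I_G)\le2$;
\item[(c)] $G$ has no induced necklace in which the two marked vertices of each bead are non-adjacent.
\end{itemize}
If they fail, then $\mu(I_G)=4$.
\end{theorem}
\begin{proof}
Clearly (a) implies (b). Suppose that (c) fails. The necklace is a subdivision of a signed graph with three digons and at most three linking edges. Take $k=4$, all $x_v=2$, $y=2$ on the digons and $y=0$ on the links. The colorings correspond to the two terms of \eqref{eq:quartic}. Lemma~\ref{lem:realize}, with $x=0$ outside the necklace, gives $\mu(I_G)\ge4$. Without a $K_4$ minor we have $\lambda(G)\le2$, so equality holds by Theorem~\ref{thm:markov}.

Now assume (c). By Lemma~\ref{lem:tfp} and induction, we may assume that $G$ is $2$-connected and is not separated by two adjacent vertices. Then no cycle has a chord, since a chord would extend to a subdivision of $K_4$. So any necklace would be of the kind excluded in (c). Lemma~\ref{lem:apex}(b) and Theorem~\ref{thm:quadratic} give (a).
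\end{proof}

\begin{proposition}
For every $\ell\ge2$ there is a graph $G$ without an odd $K_4$ such that $\lambda(G)=\ell$ and $\mu(I_G)=2\ell$.
\end{proposition}
\begin{proof}
Let $\Sigma$ have vertices $a_i,b_i,p_i,q_i$ for $i\in\Z_\ell$. Join $b_i$ to $b_{i+1}$, and join both $p_i$ and $q_i$ to $a_i,a_{i+1},b_i$. The three edges that go from index $\ell-1$ to index $0$ are odd, and the others are even. Let $G$ be obtained by replacing each edge by a path of its parity, of length at least two.

Put $h=1$ on the three odd edges, in that direction, and $h=0$ on the others. Without the $q_i$, the graph lies in an annulus with $h$ as the winding number. A cycle through $q_i$ is a $4$-cycle with $h=0$, or it can be rerouted or shortened through $p_i$ without changing $h$. So \eqref{eq:h} holds. This excludes an odd $K_4$: two of its four coherently oriented faces would have the same value $\pm1$, and their sum is a cycle.

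The odd cycles $a_0p_0a_1p_1\cdots$ and $b_0b_1\cdots$ are joined by $\ell$ disjoint paths. Each of the sets $\{a_i,b_i\}$ and $\{a_{i+1},b_i\}$ meets all odd cycles. So of two disjoint odd cycles, one contains all $a_i$, and the other is $b_0b_1\cdots$. The $b_i$ separate them, and hence $\lambda(G)=\ell$.

Let $k=2\ell$. Take $x=\ell$ on the $a_i$ and $b_i$, $x=\ell-1$ on the $p_i$, and $x=\ell+1$ on the $q_i$. Take $y=2$ on the edges $b_ib_{i+1}$ and $y=1$ on the others. In a coloring, write $A_i,B_i$ for the sets of $a_i,b_i$ when $0\le i<\ell$, and extend to all integers by letting $A_{i+\ell},B_{i+\ell}$ be the complements of $A_i,B_i$. In both sequences, consecutive sets differ in at most two colors. The complement is reached in $\ell$ steps, so they differ in exactly two, and after renaming colors $A_i=\{i+1,\dots,i+\ell\}$. The vertices $p_i,q_i$ force $B_i\in\{A_i,A_{i+1}\}$. Since $B_i\ne B_{i+1}$, either $B_i=A_i$ for all $i$ or $B_i=A_{i+1}$ for all $i$. Both choices give colorings, and these have no common class. Now apply Lemma~\ref{lem:realize} and Theorem~\ref{thm:markov}.
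\end{proof}

These graphs are $3$-colorable, and they become bipartite when two vertices are deleted. So the theorem of Engstr\"om and Nor\'en has no analogue of bounded degree for two vertices. It also follows that the Markov width of $3$-partite graphs is unbounded, a point left open in \cite{EN}.

To \emph{expand} a vertex $v$ of degree three is to delete it and glue a bipartite graph $H$ to its three neighbors, with all three in the same part of $H$.

\begin{proposition}
The graphs without an odd $K_4$ form a class that is closed under taking subgraphs, replacing an edge by a path of length three, and expanding a vertex. If a class is closed under these operations and has a member with an odd $K_4$, then it has a member $G$ whose semigroup is not normal. In particular $I_G$ has no square-free initial ideal.
\end{proposition}
\begin{proof}
For the first claim only expansion needs an argument. Let $K$ be an odd $K_4$ in $(G-v)\cup H$. If its portion in $G-v$ were bipartite, then deleting one of the three neighbors would make $K$ bipartite, which is impossible. So that portion contains one of the four odd cycles of $K$. The edges of $K$ in $H$, if any, then form a path or a subdivided claw with its leaves among the three neighbors. Replacing it by two or three edges at $v$ gives an odd $K_4$ in $G$.

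For the second claim, take an odd $K_4$ in the class whose six paths have length at least three. Let $v$ be a branch vertex, with neighbors $t_1,t_2,t_3$. Expand $v$ using new vertices $t_i',a_i,b_i$ for $i=1,2,3$, and edges
\[
t_it_j'\ \ (i\ne j),\qquad t_ia_i,\qquad t_i'b_i,\qquad a_ib_j\ \ (\text{all }i,j).
\]
Take $k=3$ and $x=1$ on these twelve vertices. Regard the six remaining old paths as signed edges. Put $y=0$ on the three that end in the $t_i$, which determines $x$ at the old branch vertices, and put $y=1$ on all other edges. The direct path from $t_i$ to $t_j$ along the old edges is odd, so the old edges say exactly that $t_1,t_2,t_3$ have different colors.

There is no coloring. If $t_i$ has color $i$, then so has $t_i'$. Then the $a_i$ use at least two colors, and so do the $b_i$, which is impossible. But the doubled system has a coloring with colors $1,2,3,1',2',3'$. Give $\{i,i'\}$ to $t_i$ and $t_i'$, give $\{1,2,3\}\setminus\{i\}$ to $a_i$, and give $\{1',2',3'\}\setminus\{i'\}$ to $b_i$. By Lemma~\ref{lem:realize} we get an integer vector outside the semigroup whose double is in it. The semigroup generates the full lattice, so it is not normal.
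\end{proof}

\end{document}
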